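\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The Wulff construction for frustrated ferromagnets]{Surface tension and the Wulff construction for frustrated Ising ferromagnets}
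\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising model on $\Z^d$, $d\ge2$, with independent bounded couplings of both signs, such as the $\pm J$ Edwards--Anderson model. At every temperature below the critical temperature of the pure model, and for sufficiently weak disorder, we prove that the magnetization profile satisfies almost surely a large deviation principle of surface order. The rate is the anisotropic perimeter associated with a deterministic norm, which is given by a cell formula. Consequently, a deficit of magnetization produces a Wulff crystal. At zero temperature we prove that the renormalized energies $\Gamma$-converge almost surely to an anisotropic perimeter.
\end{abstract}

\maketitle

\section{Introduction}
According to the classical theory of Wulff, a droplet of one phase immersed in another minimizes, at fixed volume, a surface energy
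\begin{equation}\label{energy}
\cF_\tau(E)=\int_{\partial^*E}\tau(\nu_E)\,\mathrm d\mathcal H^{d-1}.
\end{equation}
Here $\nu_E$ is the outer normal and $\tau$ is the \emph{surface tension}. This principle was derived from the planar Ising model by {\sc Dobrushin, Koteck\'y and Shlosman} \cite{DKS} at low temperature, and the derivation was later extended up to the critical point, see \cite{IS}. Higher dimensions were treated by {\sc Bodineau} \cite{Bo99} and by {\sc Cerf and Pisztora} \cite{CP}; together with \cite{Bo05,Bo06}, their results cover all subcritical temperatures. {\sc Wouts} \cite{Wo} extended the theory to random nonnegative couplings. At zero temperature the problem becomes one of $\Gamma$-convergence, and random ferromagnetic energies were homogenized in \cite{ACR,BP12,BP13}.

In a magnetic alloy, however, impurities may reverse the sign of the interaction. The standard model is that of {\sc Edwards and Anderson} \cite{EA}, with formal Hamiltonian
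\begin{equation}\label{ham}
H(\sigma)=-\sum_{e=\{x,y\}}J_e\sigma_x\sigma_y,\qquad\sigma\in\{-1,1\}^{\Z^d}.
\end{equation}
In its $\pm J$ version the nearest-neighbour couplings are independent, and equal $-1$ with probability $p$ and $1$ otherwise. The system is \emph{frustrated}: no configuration minimizes all the terms of \eqref{ham}. Ferromagnetic order is known to persist when $p$ and the temperature are small \cite{HM}, but much less is known about interfaces. {\sc Braides and Piatnitski} \cite{BP13} obtained a surface energy when the negative bonds are confined to well-separated islands, a condition that independent couplings violate for every $p>0$. For the planar $\pm J$ model with small $p$, {\sc Braides, Causin, Piatnitski and Solci} \cite{BCPS} proved that ground states have a majority phase, and left the $\Gamma$-limit aside. To our knowledge, \eqref{energy} has not been derived from the $\pm J$ model for any $p\in(0,1)$, at any temperature and in any dimension $d\ge2$.

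In this paper we give such a derivation for weak frustration. Let $\beta_c$ be the critical inverse temperature of the pure model. For every $d\ge2$, every $\beta>\beta_c$ and all sufficiently small $p$, we prove that for almost every $J$ the probability of seeing the minus phase in the region $NE$ is
\[
\exp\big(-N^{d-1}(\cF_\tau(E)+o(1))\big),
\]
where $\tau$ is a deterministic norm. We then prove the corresponding $\Gamma$-convergence theorem at zero temperature. The results apply to more general bounded couplings. The disorder has to be weak, and we do not reach the boundary of the ferromagnetic region in the $(p,\beta)$ plane.

We follow the general scheme of the $L^1$ theory of phase coexistence \cite{BIV,Bo99,CP}: coarse graining, existence of the surface tension, and reduction to flat interfaces. In the ferromagnetic case these steps rest on the FKG inequality and on monotonicity in the boundary conditions. Both fail for \eqref{ham}, and each step needs a different argument.

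For the coarse graining we write the disordered measure as a tilt of the pure one, for which we use the results of \cite{Bo05,DGR,Pi}. The tilt is exponentially large in the volume. It is also even in the spins, and this implies that a shell of well-connected blocks hides a region from all distant impurities. Thus only the impurities near a contour enter its Peierls estimate.

For the surface tension, constant boundary conditions are inconvenient, because they create a boundary layer that we cannot compare with the bulk. We sample the boundary condition from the plus state itself, reverse it in a half-space, and average the free energy difference. By Jensen's inequality this defines a subadditive process, whatever the signs of the couplings. The ergodic theorem is then applied on cylinders, as in \cite{ACR,CDSZ}.

For the reduction to flat interfaces we prove a fundamental estimate (Proposition \ref{fund}), which exchanges two independent configurations inside a cube at a small surface cost. It combines De Giorgi's averaging over layers with the two-replica clusters of {\sc Chayes, Machta and Redner} \cite{CMR,MNS}, used in the spirit of Sheffield's cluster swapping \cite{Sh}.

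Section \ref{sec:not} fixes the notation and Section \ref{sec:main} contains the statements. The coarse graining is carried out in Section \ref{sec:cg}. The results at positive and at zero temperature are proved in Sections \ref{sec:ldp} and \ref{sec:zero}. An approximation lemma of a standard type is proved in Appendix \ref{sec:app}.

\section{Notation}\label{sec:not}
Throughout, $d\ge2$, $Q=(-\frac12,\frac12)^d$ and $\Lambda_n=[-n,n]^d\cap\Z^d$. The constants $c,C>0$ may change from line to line, and $c_d,C_d$ depend only on $d$. A sequence indexed by $N$ is \emph{negligible} if it is $O(e^{-aN^{d-1}})$ for every $a>0$.

\begin{enumerate}
\item[(a)] Distances and diameters in $\Z^d$ refer to the maximum norm. \emph{Connected} refers to nearest-neighbour edges. The \emph{$k$-components} of a set are obtained by joining points at distance at most $k$; for $k=1$ we speak of $*$-components and $*$-connected sets. We use the standard fact that at most $C(d,k)^{n+|S|}$ sets of $n$ points have all their $k$-components within distance $1$ of a given set $S$. The \emph{filling} $\hat K$ of a finite set $K$ is the complement of the unbounded connected component of $\Z^d\setminus K$. It lies in the smallest box containing $K$.

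\item[(b)] For $\Lambda\subset\Z^d$, the sets $\B(\Lambda)$ and $\partial\Lambda$ consist of the edges with at least one, respectively exactly one, endpoint in $\Lambda$. For $\sigma\colon\Z^d\to\{\pm1\}$ and $e=\{x,y\}$ we put $\sigma_e=\sigma_x\sigma_y$ and $\partial\sigma=\{e:\sigma_e=-1\}$. The \emph{profile} of $\sigma$ is the function $\sigma_N(y)=\sigma_{\lfloor Ny\rfloor}$ on $\R^d$. We regard it as a point of the compact metrizable space $\mathcal X$, the unit ball of $L^\infty(\R^d)$ with the weak$^*$ topology.

\item[(c)] The \emph{contours} of $s\colon\Z^d\to\{\pm1\}$ are the $*$-components of the set of endpoints of $\partial s$. The edges of $\partial s$ in a finite contour $\gamma$ meet every plaquette an even number of times. Hence they form the boundary of a unique finite set $\Int\gamma\subset\hat\gamma$. To \emph{erase} $\gamma$ means to flip $s$ on $\Int\gamma$. We call $s$ \emph{positive} if its contours are finite, every point lies in finitely many of their fillings, and
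\begin{equation}\label{positive}
s_z=\prod_\gamma(-1)^{\one_{\Int\gamma}(z)}\qquad\text{for all }z\in\Z^d.
\end{equation}
In this case $s^{[R]}$ denotes the same product restricted to $|\gamma|\ge R$. We set $R_N=\lceil\log^2N\rceil$. A finite $*$-connected set $K$ is \emph{$N$-large} if $|K|\ge R_N$ and $\hat K\cap\Lambda_{N^2}\neq\emptyset$.

\item[(d)] $\mathcal P$ is the family of subsets of $\R^d$ with finite measure and finite perimeter, see \cite{AFP}. We put $v_E=1-2\cdot\one_E$, and write $\cF_\tau(E;\Omega)$ for the integral \eqref{energy} restricted to $\Omega$. For a unit vector $\nu$ we set $u^\nu_x=1$ if $x\cdot\nu\ge0$, and $u^\nu_x=-1$ otherwise.
\end{enumerate}

\section{Setting of the problem and main results}\label{sec:main}
\subsection{Setting and preliminary results}
Let $(J_e)$ be independent and identically distributed, with $|J_e|\le2$. Their law and expectation are denoted by $\mathbb P$ and $\E$. We assume one of the following conditions:
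\begin{enumerate}
\item[$(H_1)$] $\beta>\beta_c$ and $\E|J_e-1|\le p_0(d,\beta)$;
\item[$(H_2)$] $\E e^{-tJ_e}\le\delta_0(d)$ for some $t\in(0,2\beta]$.
\end{enumerate}
The constants $p_0(d,\beta)>0$ and $\delta_0(d)>0$ are determined in the proofs.

\begin{remark}
The $\pm J$ model satisfies $(H_1)$ if $\beta>\beta_c$ and $2p\le p_0(d,\beta)$. It satisfies $(H_2)$ if $p\le\delta_0^2/4$ and $2\beta\ge\log(2/\delta_0)$. Thus every $\beta>\beta_c$ is covered, and the admissible range of $p$ does not shrink as $\beta\to\infty$.
\end{remark}

For a finite set $\Lambda$ and a configuration $\theta$, the partition function is
\[
Z_\Lambda(\theta)=\sum_{\sigma=\theta\text{ off }\Lambda}\exp\Big(\beta\sum_{e\in\B(\Lambda)}J_e\sigma_e\Big).
\]
Let $\mu^\pm$ be the plus and minus states of the pure model $J\equiv1$, and let $\phi$ be the associated random-cluster measure on $\Z^d$. If the clusters of $\omega\sim\phi$ receive independent fair signs, the resulting spins have law $\frac12(\mu^++\mu^-)$. We need the following known facts.

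\begin{theorem}\label{pure}
Let $\beta>\beta_c$.
\begin{enumerate}
\item[(i)] $0\le\Cov_{\mu^+}(\sigma_x,\sigma_y)\le Ce^{-c|x-y|}$.
\item[(ii)] There are $\epsilon_n\to0$ such that $|\phi(A\cap B)-\phi(A)\phi(B)|\le\epsilon_n\phi(B)$ whenever $A$ depends on the edges in $\Lambda_n$ and $B$ on the edges not contained in $\Lambda_{2n}$.
\item[(iii)] Let $a,b\in(0,1)$. With $\phi$-probability tending to $1$, the restriction of $\omega$ to $\Lambda_n$ has exactly one cluster of diameter at least $an$, and this cluster meets $\Lambda_{bn}$.
\end{enumerate}
\end{theorem}
For $d\ge3$, parts (i) and (ii) follow from \cite[Theorem 1.1 and Corollary 1.4]{DGR}, and (iii) from \cite[Theorem 3.1]{Pi} and \cite{Bo05}. For $d=2$ they follow from exponential decay in the dual model \cite{ABF}, see \cite{Al,CM}.

\subsection{Surface tension and large deviations}
For a finite set of edges $\Delta$, let $\mu_J^\Delta$ be the probability measure proportional to $\exp(\beta\sum_{e\in\Delta}(J_e-1)\sigma_e)\,\mu^+$. It is the limit of the measures with plus boundary conditions and with couplings equal to $J$ on $\Delta$ and to $1$ elsewhere. The next four statements assume $(H_1)$ or $(H_2)$.

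\begin{proposition}[The plus state]\label{plus}
Almost surely, $\mu_J^{\B(\Lambda_n)}$ converges to a Gibbs measure $\mu_J$ for the couplings $J$. The map $J\mapsto\mu_J$ commutes with translations, $m^*:=\E\mu_J(\sigma_0)>0$, and $\E|\Cov_{\mu_J}(\sigma_x,\sigma_y)|\le Ce^{-c|x-y|}$.
\end{proposition}

For a finite set $\Lambda$ and $u\colon\Z^d\to\{\pm1\}$ we define
\begin{equation}\label{X}
X(\Lambda,u)=\int\log\frac{Z_\Lambda(\theta)}{Z_\Lambda(u\theta)}\,\mathrm d\mu_J(\theta).
\end{equation}

\begin{theorem}[Cell formula]\label{cell}
There is a deterministic, even, continuous function $\tau$ on $\mathbb S^{d-1}$ such that, almost surely, for every orthogonal matrix $O$ and for $\nu=Oe_d$,
\begin{equation}\label{cellformula}
\lim_{L\to\infty}L^{1-d}X(\Z^d\cap LOQ,u^\nu)=\tau(\nu).
\end{equation}
\end{theorem}

The following is our main result.

\begin{theorem}[Quenched large deviations]\label{ldp}
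The one-homogeneous extension of $\tau$ is a norm. For almost every $J$, the profiles $\sigma_N$ satisfy under $\mu_J$ a large deviation principle in $\mathcal X$ with speed $N^{d-1}$ and rate function
\[
I(w)=\begin{cases}\cF_\tau(E)&\text{if }w=m^*v_E\text{ with }E\in\mathcal P,\\+\infty&\text{otherwise}.\end{cases}
\]
\end{theorem}

Let $\mathcal W=\{y:y\cdot\nu\le\tau(\nu)\text{ for all }\nu\in\mathbb S^{d-1}\}$ be the Wulff crystal, and let $\mathcal W_b$ be its dilate of volume $b$.

\begin{corollary}[Wulff construction]
Let $m<m^*$ and $b=(m^*-m)/(2m^*)$, and suppose that $\mathcal W_b\subset Q$. Then, for almost every $J$,
\[
\lim_{N\to\infty}N^{1-d}\log\mu_J\Big(\int_Q\sigma_N\le m\Big)=-d\,|\mathcal W|^{1/d}b^{(d-1)/d}.
\]
Conditionally on this event, the distance in $\mathcal X$ between $\sigma_N$ and $\{m^*v_{y+\mathcal W_b}:y+\mathcal W_b\subset\overline Q\}$ tends to zero in probability.
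\end{corollary}
\begin{proof}
For $w=m^*v_E$ the constraint reads $|E\cap Q|\ge b$. Wulff's inequality states that $\cF_\tau(E)\ge d|\mathcal W|^{1/d}|E|^{(d-1)/d}$, with equality exactly for translated dilates of $\mathcal W$ \cite{FM}. This identifies the minimum and the minimizers of $I$ under the constraint. Slightly larger dilates still fit in $Q$, so the strict constraint gives the same infimum. Both claims follow from Theorem \ref{ldp} and the compactness of $\mathcal X$.
\end{proof}

\subsection{Zero temperature}
Let $\Omega$ be a bounded connected open set with Lipschitz boundary, and let $\Omega_N=\Z^d\cap N\Omega$. For $\sigma\colon\Omega_N\to\{\pm1\}$ we put
\[
H_N(\sigma)=-\sum_{e\subset\Omega_N}J_e\sigma_e,\qquad\mathcal E_N(\sigma)=N^{1-d}\big(H_N(\sigma)-\min H_N\big).
\]
Even ground states contain a positive density of small islands, so the macroscopic variable has to ignore them. We extend $\sigma$ by $1$ outside $\Omega_N$ and define its \emph{minus phase} as $E_N(\sigma)=\{y:\sigma^{[R_N]}_{\lfloor Ny\rfloor}=-1\}$.

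\begin{theorem}[$\Gamma$-convergence]\label{gamma}
Assume that $\E e^{-tJ_e}\le\delta_0(d)$ for some $t>0$. There is a deterministic norm $\tau_\infty$ such that, almost surely, the following holds for every $\Omega$ as above. Convergence of sets is meant in $L^1(\Omega)$.
\begin{enumerate}
\item[(i)] If $\sup_N\mathcal E_N(\sigma^{(N)})<\infty$, then a subsequence of $E_N(\sigma^{(N)})$ converges to a set of finite perimeter in $\Omega$.
\item[(ii)] If $E_N(\sigma^{(N)})\to E$, where $E$ has finite perimeter in $\Omega$, then $\liminf_N\mathcal E_N(\sigma^{(N)})\ge\cF_{\tau_\infty}(E;\Omega)$.
\item[(iii)] For every such $E$ there are $\sigma^{(N)}$ with $E_N(\sigma^{(N)})\to E$ and $\mathcal E_N(\sigma^{(N)})\to\cF_{\tau_\infty}(E;\Omega)$.
\end{enumerate}
\end{theorem}

Proposition \ref{plus} is proved in Section \ref{sec:cg}, Theorems \ref{cell} and \ref{ldp} in Section \ref{sec:ldp}, and Theorem \ref{gamma} in Section \ref{sec:zero}.

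\section{Coarse graining}\label{sec:cg}
We first prove a Peierls estimate for pairs of configurations. We then use it to construct the plus state and to show that profiles are close to two-valued functions of bounded variation.

\subsection{A Peierls estimate for two replicas}
Let $\sigma^1\sim\mu_J^{\Delta^1}$ and $\sigma^2\sim\mu_J^{\Delta^2}$, and let $(U_e)$ be uniform on $[0,1]$, all independent. We denote the joint law by $\bP_J^{\Delta^1,\Delta^2}$ and put $q=\sigma^1\sigma^2$. Following \cite{CMR,MNS}, an edge $e$ is \emph{blue} if
\[
J_e\sigma_e^1>0,\qquad J_e\sigma_e^2>0,\qquad U_e>e^{-4\beta|J_e|}.
\]
The function $q$ is constant on each blue cluster. If its value is $-1$, we speak of a \emph{disagreement cluster}.

The Gibbs weight $e^{\beta J_e(\sigma^1_e+\sigma^2_e)}$, multiplied by the conditional probability that $e$ is not blue, equals $e^{-2\beta|J_e|}$ if $q_e=1$ and equals $1$ otherwise. It therefore depends only on $q$, and we obtain the following symmetry.
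\begin{enumerate}
\item[(F)] Let $S$ be finite, and let both replicas have couplings $J$ on $\B(S)$. On the event that $S$ is a union of blue clusters, flipping both replicas on $S$ preserves the joint law of the spins and the blue edges.
\end{enumerate}
Flipping a disagreement cluster exchanges the two replicas on it.

Let $\ell$ be an odd integer, let $B_z=\ell z+\Lambda_{(\ell-1)/2}$, and let $B_z^k$ be the union of the blocks $B_{z'}$ with $|z'-z|\le k$. We write $s_z(\sigma)$ for the sign of $\sum_{x\in B_z}\sigma_x$, and $s^i=s(\sigma^i)$. Under $(H_1)$ we put $\kappa=\mu^+(\sigma_0)/2$. Under $(H_2)$ we put $\ell=\kappa=1$.

\begin{definition}
A point $z\in\Z^d$ is \emph{regular} if
\begin{enumerate}
\item[$(R_1)$] for $i=1,2$, the function $s^i$ is constant on $z+\Lambda_1$ and $|\sum_{x\in B_z}\sigma^i_x|\ge\kappa\ell^d$;
\item[$(R_2)$] $q=s_z^1s_z^2$ on every blue path from $B_z$ to the complement of $B_z^1$.
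\end{enumerate}
The $*$-components of the set of irregular points are called \emph{defects}.
\end{definition}
Regularity depends only on the variables in $B_z^2$ and is invariant under a global flip of either replica. If $\ell=1$, then $(R_2)$ always holds. Every contour of $s^1$ or $s^2$ lies in a defect.

\begin{proposition}[Peierls estimate]\label{peierls}
Let $\delta>0$. One can choose $\ell$ and $p_0$ depending on $(d,\beta,\delta)$ in case $(H_1)$, and $\delta_0$ depending on $(d,\delta)$ in case $(H_2)$, so that for all finite $\Delta^1,\Delta^2$ and $S$
\begin{equation}\label{peierlsbound}
\E\,\bP_J^{\Delta^1,\Delta^2}(\text{every }z\in S\text{ is irregular})\le\delta^{|S|}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: The case $(H_2)$.} The event is local, so we may work in a finite box with plus boundary conditions. Let $T^i$ be the set of edges of $\partial\sigma^i$ whose contour comes within distance $1$ of $S$. If all points of $S$ are irregular, then $|T^i|\ge c_d|S|$ for some $i$. There are at most $C_d^{n+|S|}$ possible values $T$ of $T^i$ with $|T|=n$. Let $J'$ denote the couplings of the $i$th replica. By erasing the contours in question, we see that the probability of $T^i=T$ is at most
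\[
\min\big\{1,e^{-2\beta\sum_{e\in T}J'_e}\big\}\le e^{-t\sum_{e\in T}J'_e}.
\]
Since $J_e\le2$, condition $(H_2)$ gives $e^{-t}\le\sqrt{\delta_0}$. The expectation of the right-hand side is thus at most $\delta_0^{n/2}$. Summing over $n\ge c_d|S|$ proves \eqref{peierlsbound} for small $\delta_0$.

\emph{Step 2: One block in the case $(H_1)$.} Let $\bQ$ be the joint law of two independent samples $\omega=(\omega^1,\omega^2)$ of $\phi$, of the spins $\sigma^i$ obtained by giving fair signs to the clusters of $\omega^i$, and of $(U_e)$. Blue edges are still defined with the couplings $J$. Put
\[
V=\beta\sum_{i=1,2}\sum_{e\in\Delta^i}(J_e-1)\sigma_e^i,\qquad\widetilde\bQ=e^V\bQ/\bQ(e^V).
\]
On events invariant under the flip of either replica, $\widetilde\bQ$ agrees with $\bP_J^{\Delta^1,\Delta^2}$.

Call $z$ \emph{solid} if, for $i=1,2$, the restriction of $\omega^i$ to $B_z^3$ has exactly one cluster of diameter at least $\ell$, and this \emph{main cluster} meets $B_z$. Call $z$ \emph{faulty} if it is irregular or not solid. If $z$ is solid, every open connected set of diameter at least $\ell$ that meets $B^2_z$ also meets the main cluster. In particular, the main clusters of neighbouring solid points intersect.

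Let $\psi_z(\omega)=\bQ(z\text{ is faulty}\mid\omega)$. This function depends only on the edges in $B_z^3$. Indeed, if $z$ is solid, these edges determine the partition of $B_z^2$ into clusters. Moreover, $\psi_z$ is unchanged if we also condition on the signs of all clusters other than those of diameter less than $\ell$ that meet $B_z^2$. The reason is that, for solid $z$, this fixes in $B_z^2$ just one sign per replica, and regularity is flip invariant.

If $J\equiv1$, then $\bQ(\psi_z)\to0$ as $\ell\to\infty$. To see this, note that $z$ is solid with high probability by Theorem \ref{pure}(iii), and that regularity can be tested under $\mu^+\otimes\mu^+$. By Theorem \ref{pure}(i) and Chebyshev's inequality, $(R_1)$ holds with $s^1_z=s^2_z=1$ with high probability. In a finite box with plus boundary conditions all disagreement clusters can be flipped, and $\sigma^1$ is constant on each of them. Therefore
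\begin{equation}\label{cov}
\Cov(\sigma_x,\sigma_y)=2\,\bE\big[\sigma^1_x\sigma^1_y\one_{\{q_x=q_y=-1\}}\big]
\end{equation}
is twice the probability that $x$ and $y$ lie in the same disagreement cluster. Passing to infinite volume, we find that a disagreement cluster joins $B_z$ to the complement of $B^1_z$ with probability at most $C\ell^{2d}e^{-c\ell}$. This gives $(R_2)$.

Given the spins, replacing $1$ by $J_e$ changes whether $e$ is blue with probability at most $(1+4\beta)|J_e-1|$. Hence, given $\epsilon>0$, Theorem \ref{pure}(ii) allows us to fix $\ell$ so that
\begin{equation}\label{oneblock}
\bQ(\psi_z\mid\omega\text{ outside }B_z^7)\le\epsilon+a_z,\qquad a_z:=(1+4\beta)\sum_{e\subset B_z^2}|J_e-1|.
\end{equation}
Every finite $\Gamma\subset\Z^d$ has a subset $\Gamma_0$ with mutual distances at least $15$ and $|\Gamma_0|\ge29^{-d}|\Gamma|$. Applying \eqref{oneblock} successively on $\Gamma_0$, we get $\E\bQ(\text{all }z\in\Gamma\text{ are faulty})\le(2\epsilon)^{|\Gamma_0|}$ for small $p_0$. So, for small $\epsilon$ and almost every $J$, the $22$-components of the faulty set are finite under $\bQ$, and thus under $\widetilde\bQ$.

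\emph{Step 3: Shielding.} Fix a finite set $\Gamma$, and $\Gamma_0$ as above. Call a vertex \emph{far} if it lies in a block $B_z$ with $\operatorname{dist}(z,\Gamma)\ge13$, and an edge far if both its endpoints are. Split $V=V_{\rm far}+V_{\rm near}$ accordingly, and put $w(\omega)=\bQ(e^{V_{\rm far}}\mid\omega)$. Let $\mathcal R$ be the event that every point at distance exactly $12$ from some $22$-component of $\Gamma$ is solid. We claim that
\begin{equation}\label{shield}
\one_{\mathcal R}\,w\quad\text{does not depend on the edges in }\textstyle\bigcup_{z\in\Gamma_0}B_z^7.
\end{equation}
The event $\mathcal R$ involves only blocks at distance at least $8$ from $\Gamma$. It is therefore enough to fix one $22$-component $\Gamma'$ and to show that, on $\mathcal R$, the function $w$ does not depend on the state of the edges in $A=\bigcup_{z\in\Gamma_0\cap\Gamma'}B_z^7$.

The set $K=\Gamma'+\Lambda_{11}$ is $*$-connected. Let $G$ be a connected component of $\Z^d\setminus K$, which we identify with the union of its blocks. By the boundary connectivity theorem \cite{Ti}, the points of $G$ at distance $1$ from $K$ form a connected set. On $\mathcal R$ they are solid. In each replica their main clusters thus form one open connected set $\mathcal C_G$, which avoids $A$.

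Consider an open path from a far vertex of $G$, stopped when it first leaves $G$. It avoids $A$, has diameter at least $\ell$, and visits one of these solid blocks. Hence it meets $\mathcal C_G$. It follows that the partition of the far vertices of $G$ into clusters does not depend on the edges in $A$. It also follows that, among these clusters, only that of $\mathcal C_G$ can leave $G$.

Given $\omega$ and the signs of the sets $\mathcal C_G$, the variables $\sigma_e^i$ on far edges are therefore independent for different $G$. By flip symmetry, their law in $G$ does not depend on the sign of $\mathcal C_G$. So their joint law given $\omega$ is a product whose factors do not depend on the edges in $A$. This proves \eqref{shield}.

\emph{Step 4: Conclusion.} If all points of $S$ are irregular, the $22$-components of the faulty set that meet $S$ form a finite set $\Gamma\supset S$. For a given $\Gamma$, denote this event by $\mathcal G_\Gamma$. It implies $\mathcal R$, and it implies that all points of $\Gamma_0$ are faulty. We first integrate over $(U_e)$ and over the signs of the clusters of diameter less than $\ell$ meeting the sets $B_z^2$, $z\in\Gamma_0$. These clusters are distinct for distinct $z$ and contain no far vertex. Using then \eqref{shield} and \eqref{oneblock}, we obtain
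\[
\bQ(\one_{\mathcal G_\Gamma}e^{V_{\rm far}})\le\bQ\Big(\one_{\mathcal R}\,w\prod_{z\in\Gamma_0}\psi_z\Big)\le\bQ(e^{V_{\rm far}})\prod_{z\in\Gamma_0}(\epsilon+a_z).
\]
Consequently,
\[
\widetilde\bQ(\mathcal G_\Gamma)\le\exp\Big(4\beta\sum_{e\text{ not far}}|J_e-1|\Big)\prod_{z\in\Gamma_0}(\epsilon+a_z).
\]
At most $C_d\ell^d|\Gamma|$ edges are not far. As $p_0\to0$ with $\ell$ fixed, we have $\E e^{8\beta|J_e-1|}\to1$ and $\E a_z^2\to0$. By the Cauchy--Schwarz inequality and independence, $\E\widetilde\bQ(\mathcal G_\Gamma)\le2^{|\Gamma|}(2\epsilon)^{29^{-d}|\Gamma|}$ for small $p_0$. There are at most $C_d^n$ possible sets $\Gamma$ with $n\ge|S|$ points. Thus \eqref{peierlsbound} holds if $\epsilon$ was chosen small in terms of $d$ and $\delta$.
\end{proof}

\subsection{The plus state}
From now on $\delta$ is fixed, small in terms of $d$ and $\kappa$. Summing \eqref{peierlsbound} over $*$-connected sets shows that all defects are finite. It also shows that, under $\E\bP_J^{\Delta^1,\Delta^2}$, the point $0$ lies in the filling of a defect with probability at most $C_d\delta$, and that
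\begin{equation}\label{tail}
\E\bP_J^{\Delta^1,\Delta^2}\big(\text{some defect $K$ has }|K|\ge R,\ \hat K\cap(z+\Lambda_{2R})\ne\emptyset\big)\le Ce^{-R}.
\end{equation}
Away from large defects, the value of $q$ on a long blue cluster is determined by the large contours.

\begin{lemma}\label{geom}
Let $s^1,s^2$ be positive and let $x\in B_z$. Suppose that no defect with at least $R$ points meets $z+\Lambda_{2R}$, and that the blue cluster of $x$ has diameter larger than $5\ell R$. Then $q_x=(s^1)^{[R]}_z(s^2)^{[R]}_z$. If $\ell=1$, the blue cluster can be replaced by any connected set containing $x$ on which $q$ is constant.
\end{lemma}
\begin{proof}
Call a defect or a contour small if it has fewer than $R$ points. We first find a regular point $z'\in z+\Lambda_R$ that lies in the filling of no small defect and whose block meets the cluster. If $z$ lies in no such filling, take $z'=z$.

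Otherwise let $\hat K\ni z$ be maximal among the fillings of small defects. The cluster must leave the blocks of $\hat K$, and so it visits $B_{z'}$ for some $z'\notin\hat K$ adjacent to $K$. This point is regular. Suppose that $z'\in\hat K'$ for another small defect $K'$. The set $K+\Lambda_1$ is connected, contains $z'$ and avoids $K'$. Hence $K\subset\hat K'$ and $\hat K\subsetneq\hat K'$, which contradicts maximality.

A small contour with $z'$ in its interior would lie in $z+\Lambda_{2R}$, hence in a small defect whose filling contains $z'$. There is thus no such contour, and $s^i_{z'}=(s^i)^{[R]}_{z'}$. Moreover $(s^i)^{[R]}$ is constant on $z+\Lambda_R$. The cluster joins $B_{z'}$ to the complement of $B^1_{z'}$, so $(R_2)$ gives $q_x=s^1_{z'}s^2_{z'}$. For $\ell=1$ this last identity holds because $q_x=q_{z'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plus}]
By \eqref{tail}, the product in \eqref{positive} is well defined for $s=s(\sigma)$. The ratio of the two sides is a sign that does not depend on $z$. This sign is invariant under translations by $\ell\Z^d$, so it is almost surely constant under the mixing measure $\mu^+$. It equals $s_0$ with probability at least $1-C_d\delta$, and $\mu^+(s_0=1)\ge\frac12$. Hence $s(\sigma)$ is positive under $\mu^+$, and by absolute continuity under every $\mu_J^\Delta$. Lemma \ref{geom} and \eqref{tail} now give
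\begin{equation}\label{short}
\E\bP_J^{\Delta^1,\Delta^2}(x\text{ lies in a disagreement cluster of diameter}\ge n)\le Ce^{-cn}.
\end{equation}

Let $\Delta^1,\Delta^2\supset\B(\Lambda_{k+n})$. If all disagreement clusters meeting $\Lambda_k$ have diameter less than $n$, we may flip them by (F), and this exchanges the replicas on $\Lambda_k$. So the expected total variation distance between the marginals of $\mu_J^{\Delta^1}$ and $\mu_J^{\Delta^2}$ on $\Lambda_k$ is at most $C|\Lambda_k|e^{-cn}$. Applied to consecutive boxes, this gives almost sure convergence. Applied to translated boxes, it gives covariance. The limit is a Gibbs measure for $J$.

Let $\bP_J$ be the two-replica measure built from $\mu_J$. The bound \eqref{peierlsbound} concerns local events, so it holds for $\bP_J$, and so does \eqref{tail}. By \eqref{tail}, the sign considered above is approximated by local functions, uniformly in $\Delta$. Hence $s(\sigma)$ is positive under $\mu_J$, and \eqref{short} holds for $\bP_J$. In \eqref{cov} we can flip the cluster of $x$ whenever its diameter is less than $|x-y|$, and the decay of covariances follows. Finally, if $0$ lies in the filling of no defect, the mean of $\sigma^1$ on $B_0$ is at least $\kappa$. Thus $m^*\ge\kappa-C_d\delta>0$.
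\end{proof}

\subsection{Compactness}
When $s(\sigma)$ is positive, let $E_N(\sigma)$ be the set of $y\in\R^d$ such that $\lfloor Ny\rfloor\in B_z$ for a point $z$ lying in the interior of an odd number of $N$-large contours of $s(\sigma)$. For large $N$ this extends the definition given in Section \ref{sec:main}. Let $\cL_N$ be the union of the $N$-large defects. Then
\begin{equation}\label{per}
\Per E_N(\sigma^i)\le CN^{1-d}|\cL_N|.
\end{equation}
Call a blue cluster \emph{long} if its diameter exceeds $5\ell R_N$. By Lemma \ref{geom}, for every bounded set $B\subset\R^d$ and all large $N$,
\begin{multline}\label{long}
\big|\{y\in B:\lfloor Ny\rfloor\text{ lies in a long cluster},\ q_N(y)\ne v_{E_N(\sigma^1)}(y)\,v_{E_N(\sigma^2)}(y)\}\big|\\
\le CR_N^dN^{-d}|\cL_N|.
\end{multline}
The right-hand side tends to zero if $|\cL_N|\le N^{d-1/2}$.

\begin{proposition}\label{compact}
For almost every $J$ the following holds.
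\begin{enumerate}
\item[(i)] For large $N$ and all $n$ we have $\bP_J(|\cL_N|\ge n)\le N^2e^{-n}$. In particular $\mu_J(E_N=\emptyset)\to1$.
\item[(ii)] $\sigma_N\to m^*$ in $\mathcal X$, in $\mu_J$-probability.
\item[(iii)] For all $g\in L^1(\R^d)$ and $\eta>0$, the sequence $\mu_J(|\int g\,(\sigma_N-m^*v_{E_N})|>\eta)$ is negligible.
\end{enumerate}
\end{proposition}
\begin{proof}
Summing \eqref{peierlsbound} over all families of disjoint $N$-large sets, we get for large $N$
\[
\E\bE_Je^{|\cL_N|}\le\exp\Big(\sum_{n\ge R_N}(2N^2+2n+1)^d(C_d\delta)^n\Big)\le2.
\]
By Markov's inequality and the Borel--Cantelli lemma, $\bE_Je^{|\cL_N|}\le N^2$ eventually. This gives (i).

For (ii) and (iii) we may assume that $|g|\le1$ and that $g$ vanishes outside a bounded set $B$. By the ergodic theorem for $x\mapsto\mu_J(\sigma_x)$, the mean of $\int g\sigma_N$ tends to $m^*\int g$. By the ergodic theorem for the integrable field $x\mapsto\sum_y|\Cov_{\mu_J}(\sigma_x,\sigma_y)|$, its variance is $O(N^{-d})$. This gives (ii).

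By (i) and \eqref{per}, $\mu_J(\Per E_N>a)\le N^2e^{-caN^{d-1}}$. Sets of perimeter at most $a$ form a precompact family in $L^1(B)$. To prove (iii), it is thus enough to show that for fixed $E\in\mathcal P$ and $\eta>0$ the event
\[
\mathcal B=\Big\{|(E_N\triangle E)\cap B|\le\eta,\ \Big|\int g\,(\sigma_N-m^*v_E)\Big|>5\eta\Big\}
\]
has negligible probability. Suppose that $\sigma^1\in\mathcal B$, and that $\sigma^2$ satisfies $E_N(\sigma^2)=\emptyset$ and $|\int gv_E(\sigma_N^2-m^*)|\le\eta$. The conditions on $\sigma^2$ hold with probability tending to $1$. Then
\[
\Big|2\int_{\{q_N=-v_E\}}g\,\sigma_N^1\Big|=\Big|\int g\,(\sigma^1_N-v_E\sigma_N^2)\Big|>4\eta.
\]
Outside a negligible event we have $|\cL_N|\le N^{d-1/2}$. By \eqref{long}, the long clusters then contribute at most $2\eta+o(1)$ to the left-hand side, so the other clusters contribute more than $\eta$. By (F), their contributions can be multiplied by independent fair signs without changing the law. The sum of their squares is at most $CR_N^dN^{-d}$. By Hoeffding's inequality their total exceeds $\eta$ in modulus with probability at most $2\exp(-c\eta^2N^d/R_N^d)$, which is negligible.
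\end{proof}

\section{Surface tension and large deviations}\label{sec:ldp}
\subsection{The cell formula}
For a finite set of edges $\Sigma$ let $F_\Sigma(\sigma)=\exp(-2\beta\sum_{e\in\Sigma}J_e\sigma_e)$. The change of variables $\sigma\mapsto u\sigma$ in $Z_\Lambda(u\theta)$ gives
\begin{equation}\label{Xcond}
X(\Lambda,u)=\mu_J\big(-\log\mu_J(F_{\partial u\cap\B(\Lambda)}\mid\sigma\text{ off }\Lambda)\big).
\end{equation}
If $u=1$ outside a finite set, the same change of variables gives, for every event $\mathcal B$,
\begin{equation}\label{gauge}
\mu_J(\mathcal B)=\mu_J\big(F_{\partial u}\one_{\{u\sigma\in\mathcal B\}}\big).
\end{equation}
Let $\Lambda'\subset\Lambda$. We condition in \eqref{Xcond} first on the spins off $\Lambda'$, and apply Jensen's inequality. Since $|J_e|\le2$, we obtain
\begin{equation}\label{sub}
\begin{gathered}
X(\Lambda,u)\le X(\Lambda',u)+4\beta\,|\partial u\cap(\B(\Lambda)\setminus\B(\Lambda'))|,\\
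|X(\Lambda,u)|\le4\beta\,|\partial u\cap\B(\Lambda)|.
\end{gathered}
\end{equation}
By \eqref{X}, the quantity $X(\Lambda,u)$ is even in $u$ and depends only on the values of $u$ at the outer neighbours of $\Lambda$. Changing one of these values changes it by at most $C$. It is also additive over sets whose edge sets $\B(\cdot)$ are disjoint.

\begin{proof}[Proof of Theorem \ref{cell}]
Write $X_L(O)=X(\Z^d\cap LOQ,u^{Oe_d})$.

\emph{Step 1: Rational matrices.} Let $MO$ have integer entries, with $M\in\mathbb N$, and let $\nu=Oe_d$. Let $A\subset\R^{d-1}$ be a half-open rectangle with integer vertices and longest side $2h$. Let $\Lambda_A$ consist of the lattice points at Euclidean distance more than $1$ from the complement of $MO(A\times(-h,h))$. Each edge of $\partial u^\nu$ meets $\nu^\perp$ in exactly one point. Let $n(A)$ count the edges for which this point lies in $MO(A\times\{0\})$. By periodicity, $n(A)$ is proportional to $|A|$. Define
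\[
Y(A)=X(\Lambda_A,u^\nu)-4\beta\,|\partial u^\nu\cap\B(\Lambda_A)|+8\beta\,n(A).
\]
By \eqref{sub} and additivity, $Y$ is subadditive under partitions into rectangles, and $0\le Y(A)\le8\beta n(A)$. It is stationary under the translations by $MO(\Z^{d-1}\times\{0\})$, which act ergodically on $J$. By the subadditive ergodic theorem \cite{AK}, $(2k)^{1-d}Y([-k,k)^{d-1})$ converges almost surely to a constant.

For these cubes $|\partial u^\nu\cap\B(\Lambda_A)|=n(A)-O(k^{d-2})$. Intermediate sizes are handled by \eqref{sub}. Hence $L^{1-d}X_L(O)$ converges almost surely, and in mean, to a constant $\tau(O)$.

\emph{Step 2: General matrices.} Let $0<\|O-O'\|\le\alpha$ with $\alpha$ small, and put $\nu'=O'e_d$. We apply \eqref{sub} to the nested cubes $(1-C_d\alpha)LO'Q\subset LOQ$. As $u$ we take $u^{\nu'}$ on the smaller cube and its neighbours, and $u^\nu$ elsewhere. For large $L$ this gives
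\[
X_L(O)\le X_{(1-C_d\alpha)L}(O')+C\alpha L^{d-1}.
\]
Rational orthogonal matrices are dense. So the limit $\tau(O)$ exists for all $O$ outside a single null set, and it is continuous in $O$.

\emph{Step 3: Dependence on $\nu$ only.} Let $O,O'$ be rational with $Oe_d=O'e_d=\nu$. Up to a boundary strip, $\nu^\perp\cap LOQ$ is covered by disjoint lattice translates of a fixed large cube with orientation $O'$, centred on $\nu^\perp$. Taking expectations in \eqref{sub} gives $\tau(O)\le\tau(O')$, and equality follows by symmetry. By density, $\tau(O)$ depends only on $Oe_d$ for all $O$. Finally, $u^{-\nu}$ and $-u^\nu$ differ at only $O(L^{d-2})$ outer neighbours of the cube. So $\tau$ is even.
\end{proof}

\subsection{The fundamental estimate}
The next lemma replaces an interface by finitely many flat pieces. Its proof is given in Appendix \ref{sec:app}.

\begin{lemma}\label{approx}
For almost every $J$ the following holds. Let $\Omega$ be $\R^d$ or a bounded Lipschitz open set, let $E\in\mathcal P$, and let $\eta\in(0,\frac1{10})$. There are a bounded set $E'\in\mathcal P$, finitely many cubes $Q_i=x_i+\rho_iO_iQ$ with disjoint closures contained in $\Omega$, points $y_{i,N}\in\Z^d$ with $y_{i,N}/N\to x_i$, and configurations $u=u^{(N)}$ equal to $1$ outside a finite set, with the following properties. Set
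\[
D_i(r)=\Z^d\cap\big(y_{i,N}+(1-r)\rho_iNO_iQ\big),\quad D(r)=\bigcup_iD_i(r),\quad\Sigma=\partial u\cap\B(D(4\eta)).
\]
Then, for large $N$ and with $C$ independent of $\eta$ and $N$:
\begin{enumerate}
\item[(a)] $|(E\triangle E')\cap Q_i|\le\eta^2\rho_i^d$, $\ |(E\triangle E')\cap\Omega|+\sum_i\rho_i^d\le C\eta$, and $\sum_i\rho_i^{d-1}\le C$;
\item[(b)] $\int|u_N-v_{E'}|\to0$ and $|\partial u|\le CN^{d-1}$;
\item[(c)] at most $C\eta N^{d-1}$ edges of $\partial u\setminus\Sigma$ have an endpoint in $N\Omega$;
\item[(d)] $|N^{1-d}X(D(r),u)-\cF_\tau(E;\Omega)|\le C\eta$ for $r=\eta$ and $r=4\eta$.
\end{enumerate}
\end{lemma}

In this setting, let $\cA_N$ be the event that $|E_N(\sigma)\cap Q_i|\le3\eta^2\rho_i^d$ for all $i$. By Proposition \ref{compact}(i), $\mu_J(\cA_N)\to1$. On this event the following estimate takes the place of the FKG inequality. It requires no monotonicity of $f$ or $g$.

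\begin{proposition}[Fundamental estimate]\label{fund}
Let $f\ge0$ depend only on the spins in $D(3\eta)$, and let $g\ge0$ be bounded and depend only on the spins outside $D(\eta)$. Then, for large $N$,
\[
\mu_J(f\one_{\cA_N})\,\mu_J(g\one_{\cA_N})\le e^{C\eta|\log\eta|N^{d-1}}\mu_J(fg)+\|f\|_\infty\|g\|_\infty N^2e^{-N^{d-1/2}}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: Exchange.} Let $\mathcal S$ be the event that every disagreement cluster meeting $D(3\eta)$ is contained in $D(\eta)$. On $\mathcal S$, flipping these clusters exchanges the replicas on $D(3\eta)$ and changes nothing outside $D(\eta)$. By (F),
\begin{equation}\label{swap}
\bE_J[f(\sigma^1)g(\sigma^2)\one_{\mathcal S}]=\bE_J[f(\sigma^2)g(\sigma^2)\one_{\mathcal S}]\le\mu_J(fg).
\end{equation}

\emph{Step 2: Choice of a layer.} Suppose that $\sigma^1,\sigma^2\in\cA_N$ and $|\cL_N|\le N^{d-1/2}$. By \eqref{long}, at most $7\eta^2(\rho_iN)^d$ sites of $D_i(\eta)$ lie in long disagreement clusters. Consider the values $r\in[2\eta,3\eta]$ of the form $2\eta+k/(\rho_iN)$ with $k\in\Z$. There are at least $\eta\rho_iN$ of them, and each edge lies in $\partial D_i(r)$ for at most three. So for one such value $r_i$, the set $T_i$ of edges of $\partial D_i(r_i)$ touching a long disagreement cluster satisfies $|T_i|\le C_d\eta(\rho_iN)^{d-1}$.

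Put $T=\bigcup_iT_i$. A blue path from $D_i(3\eta)$ to the complement of $D_i(\eta)$ belongs to a long cluster. If $q=-1$ on it, then it uses an edge of $T$. Hence $\mathcal S$ occurs once the edges of $T$ are declared not blue. For a fixed $T$, we call this last event $\mathcal S_T$.

\emph{Step 3: Cost of the cut.} By Lemma \ref{approx}(a) we have $|T|\le C\eta N^{d-1}$. Since $|\partial D_i(r)|\le C_d(\rho_iN)^{d-1}$, the set $T$ ranges over a family with at most $e^{C\eta|\log\eta|N^{d-1}}$ members, and this family does not depend on the spins. Given the spins, edges are blue independently, and each fails to be blue with probability at least $e^{-8\beta}$. Therefore
\[
\bP_J(\mathcal S_T\mid\sigma^1,\sigma^2)\le e^{8\beta|T|}\,\bP_J(\mathcal S\mid\sigma^1,\sigma^2).
\]
We multiply by $f(\sigma^1)g(\sigma^2)$, take expectations, sum over $T$ and use \eqref{swap}. The event $|\cL_N|>N^{d-1/2}$ is estimated by Proposition \ref{compact}(i).
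\end{proof}

\subsection{Identification of the rate function}
\begin{proof}[Proof of Theorem \ref{ldp}]
For $w\in\mathcal X$ let
\[
I'(w)=-\inf_{\cU\ni w}\limsup_{N\to\infty}N^{1-d}\log\mu_J(\sigma_N\in\cU),
\]
where $\cU$ ranges over the open neighbourhoods of $w$. Let $I''(w)\ge I'(w)$ be defined in the same way with the lower limit. Since $\mathcal X$ is compact, it suffices to prove that $I'=I''=I$, see \cite[Theorem 4.1.11]{DZ}.

\emph{Step 1: Coercivity.} The set $\mathcal K_a=\{m^*v_E:E\in\mathcal P,\ \Per E\le a\}$ is compact, by the isoperimetric inequality and compactness in $BV$. If $w\notin\mathcal K_a$, then Proposition \ref{compact}(i),(iii) and \eqref{per} give $I'(w)\ge ca$. Thus $I'(w)=\infty$ unless $w=m^*v_E$ with $E\in\mathcal P$, and
\begin{equation}\label{coercive}
I'(m^*v_E)\ge c\Per E.
\end{equation}
In the next two steps we fix $w=m^*v_E$ and apply Lemma \ref{approx} with $\Omega=\R^d$. Put
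\[
W=-\log\mu_J(F_\Sigma\mid\sigma\text{ off }D(\eta)).
\]
By \eqref{Xcond} and Lemma \ref{approx}(b)--(d), we have $|W|\le CN^{d-1}$ and $|N^{1-d}\mu_J(W)-\cF_\tau(E)|\le C\eta$. If $\mu_J(\mathcal G_N)\to1$, Jensen's inequality under $\mu_J(\,\cdot\mid\mathcal G_N)$ therefore gives, for both signs and large $N$,
\begin{equation}\label{jensen}
\mu_J(e^{\pm W}\one_{\mathcal G_N})\ge\exp\big((\pm\cF_\tau(E)-C\eta)N^{d-1}\big).
\end{equation}

\emph{Step 2: $I''(w)\le\cF_\tau(E)$.} Let $\cU$ be a neighbourhood of $w$. Let $\mathcal G_N$ be the event that every configuration equal to $u\sigma$ off $D(\eta)$ has its profile in $\cU$. It depends only on the spins off $D(\eta)$. If $\eta$ is small, then $\mu_J(\mathcal G_N)\to1$ by Lemma \ref{approx}(a),(b) and Proposition \ref{compact}(ii). By \eqref{gauge} and Lemma \ref{approx}(c),
\[
\mu_J(\sigma_N\in\cU)\ge\mu_J(F_{\partial u}\one_{\mathcal G_N})\ge e^{-C\eta N^{d-1}}\mu_J(e^{-W}\one_{\mathcal G_N}).
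\]
We apply \eqref{jensen} and let $\eta\to0$.

\emph{Step 3: $I'(w)\ge\cF_\tau(E)$.} Consider the neighbourhood
\[
\cU=\Big\{w'\in\mathcal X:\Big|\int_{Q_i}(w'-w)\,v_{E'}\Big|<m^*\eta^2\rho_i^d\ \text{ for all }i\Big\}.
\]
If $u_N\sigma_N\in\cU$ and $N$ is large, Lemma \ref{approx}(a),(b) gives $\int_{Q_i}\sigma_N\ge m^*(1-4\eta^2)\rho_i^d$. By Proposition \ref{compact}(iii), this implies $\sigma\in\cA_N$ outside a negligible event. Since $F_{\partial u}\le e^{CN^{d-1}}$, formula \eqref{gauge} yields
\[
\mu_J(\sigma_N\in\cU)\le e^{C\eta N^{d-1}}\mu_J(F_\Sigma\one_{\cA_N})+\text{a negligible term}.
\]
We apply Proposition \ref{fund} with $f=F_\Sigma$ and $g=e^W$, for which $\mu_J(fg)=1$. Together with \eqref{jensen} for $\mathcal G_N=\cA_N$, it gives
\[
\mu_J(F_\Sigma\one_{\cA_N})\le\exp\big((-\cF_\tau(E)+C\eta|\log\eta|)N^{d-1}\big).
\]
Letting $\eta\to0$ proves the claim, and with it the large deviation principle.

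\emph{Step 4: $\tau$ is a norm.} By \eqref{coercive}, $\cF_\tau\ge c\Per$. We test this on thin cylinders with axis $\nu$. Since $\tau$ is even, we get $\tau(\nu)\ge c$. The function $I'$ is lower semicontinuous by definition, so $\cF_\tau$ is lower semicontinuous in $L^1$. Approximating a flat face orthogonal to $\xi_1+\xi_2$ by fine zigzags with faces orthogonal to $\xi_1$ and $\xi_2$ gives $\tau(\xi_1+\xi_2)\le\tau(\xi_1)+\tau(\xi_2)$.
\end{proof}

\section{$\Gamma$-convergence at zero temperature}\label{sec:zero}
In this section $\ell=1$. The defects and $\cL_N$ then depend only on the pair $(\sigma^1,\sigma^2)$. By Lemma \ref{geom}, estimate \eqref{long} holds with the connected components of $\{q=-1\}$ as clusters. For positive $\sigma$, the value $\sigma^{[R_N]}_x$ is obtained from $\sigma_x$ by erasing the contours with fewer than $R_N$ points. This has the following consequence.
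\begin{enumerate}
\item[(L)] For $y$ in a bounded set and large $N$, the value $v_{E_N(\sigma)}(y)$ is an odd function of the spins within distance $2R_N$ of $Ny$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{gamma}]
\emph{Step 1: The cell formula.} Condition $(H_2)$ holds for all $\beta\ge t/2$. Take a subsequential limit, as $\beta\to\infty$, of the stationary joint laws of $J$ and $\theta\sim\mu_J$. From now on $\mu_J$ denotes the conditional law of $\theta$ given $J$ in this limit. It commutes with translations.

At finite $\beta$, the probability that a change inside $\Lambda$ lowers the energy by more than $a>0$ is at most $2^{|\Lambda|}e^{-\beta a}$. Hence $\theta$ is almost surely a \emph{ground state}: no finite change lowers its energy. The bound \eqref{peierlsbound} for the contours of one replica passes to the limit. As in Section \ref{sec:cg}, it follows that $\theta$ is positive and that $\mu_J(E_N=\emptyset)\to1$ almost surely. Define
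\begin{equation}\label{W}
W(\Lambda,u;\theta)=\min_{\sigma=\theta\text{ off }\Lambda}\sum_{e\in\B(\Lambda)}J_e(\theta_e-u_e\sigma_e),\qquad X(\Lambda,u)=\mu_J(W(\Lambda,u;\cdot)).
\end{equation}
This $X$ satisfies \eqref{sub} with $\beta$ replaced by $1$. The first inequality follows by restricting the minimum, and the second because $\theta$ is a ground state. It also has the properties listed after \eqref{sub}. The proofs of Theorem \ref{cell} and Lemma \ref{approx} use only these properties and stationarity. So both hold, with an even continuous function $\tau_\infty$ in place of $\tau$.

In the setting of Lemma \ref{approx}, let $r\in\{\eta,4\eta\}$ and let $N$ be large. Since $|W|\le CN^{d-1}$, each of the two inequalities
\begin{equation}\label{choice}
\cF_{\tau_\infty}(E;\Omega)-C\eta\le N^{1-d}W(D(r),u;\theta)\le\cF_{\tau_\infty}(E;\Omega)+C\eta
\end{equation}
holds for some positive ground state $\theta$ with $E_N(\theta)=\emptyset$. The restriction of such a $\theta$ to $\Omega_N$ satisfies $\mathcal E_N\le C$, because $|\partial\Omega_N|\le CN^{d-1}$. By (L) it belongs to $\cA_N$.

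\emph{Step 2: Compactness.} We use a two-replica version of the path counting of \cite{BCPS}. Let $K$ be $*$-connected. Let $T^1,T^2$ be sets of edges in $K$ with $|T^1|+|T^2|\ge3^{-d}|K|/2$. By the Markov and Cauchy--Schwarz inequalities, the bound
\begin{equation}\label{chernoff}
\sum_{e\in T^1}J_e+\sum_{e\in T^2}J_e\ge|K|/t
\end{equation}
fails with probability at most $e^{|K|/2}\delta_0^{(|T^1|+|T^2|)/2}$. If $\delta_0(d)$ is small, the Borel--Cantelli lemma shows that almost surely, for large $N$, it holds for all $N$-large $K$ and all such $T^1,T^2$.

Given $\sigma^1,\sigma^2$ on $\Omega_N$, we apply \eqref{chernoff} to each $N$-large defect $K$, with $T^i$ the set of edges of $\partial\sigma^i$ in $K$. Erasing all contours in $\cL_N$ thus lowers $H_N(\sigma^1)+H_N(\sigma^2)$ by at least $2|\cL_N|/t-CN^{d-1}$. Therefore
\begin{equation}\label{Lbound}
|\cL_N|\le C\big(1+\mathcal E_N(\sigma^1)+\mathcal E_N(\sigma^2)\big)N^{d-1}.
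\end{equation}
Together with \eqref{per}, this proves (i).

\emph{Step 3: The fundamental estimate.} Let $\sigma^1,\sigma^2\in\cA_N$ have energies $\mathcal E_N$ bounded uniformly in $N$. By \eqref{Lbound}, Step 2 of the proof of Proposition \ref{fund} applies and provides a set $T$ of at most $C\eta N^{d-1}$ edges. After these edges are deleted, the components of $\{q=-1\}$ that meet $D(3\eta)$ lie in $D(\eta)$.

Exchange the two configurations on these components, and call the results $\tilde\sigma^1,\tilde\sigma^2$. Then $(\tilde\sigma^1,\tilde\sigma^2)$ equals $(\sigma^2,\sigma^1)$ on $D(3\eta)$ and $(\sigma^1,\sigma^2)$ off $D(\eta)$. The sum $\sigma^1_e+\sigma^2_e$ is unchanged for $e\notin T$. Hence
\begin{equation}\label{glue}
H_N(\tilde\sigma^1)+H_N(\tilde\sigma^2)\le H_N(\sigma^1)+H_N(\sigma^2)+C\eta N^{d-1}.
\end{equation}

\emph{Step 4: Proof of (ii).} We may assume that $E\subset\Omega$, so that $E\in\mathcal P$, and that $\sigma=\sigma^{(N)}$ has bounded energy. Let $\sigma^1=u\sigma$ on $\Omega_N$. By (L) and Lemma \ref{approx}(a),(b), it belongs to $\cA_N$ and has bounded energy. Let $\sigma^2$ be the restriction of a ground state $\theta$ satisfying the first inequality in \eqref{choice} with $r=\eta$. We have $\sigma^1_e=\tilde\sigma^2_e$ for $e\in\Sigma$. By Lemma \ref{approx}(c) and \eqref{glue},
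\begin{align*}
H_N(\sigma)&\ge H_N(\sigma^1)+2\sum_{e\in\Sigma}J_e\sigma_e^1-C\eta N^{d-1}\\
&\ge H_N(\tilde\sigma^1)+\Big(H_N(\tilde\sigma^2)-H_N(\theta)+2\sum_{e\in\Sigma}J_e\tilde\sigma_e^2\Big)-C\eta N^{d-1}\\
&\ge\min H_N+W(D(\eta),u;\theta)-C\eta N^{d-1}.
\end{align*}
In the last line we used $\tilde\sigma^2$ as a competitor in \eqref{W}. Letting $N\to\infty$ and $\eta\to0$ gives (ii).

\emph{Step 5: Positivity of $\tau_\infty$.} Apply Lemma \ref{approx} in $\R^d$ to a set $E\in\mathcal P$. Choose $\theta$ satisfying the second inequality in \eqref{choice} with $r=4\eta$. Let $\sigma$ be the product of $u$ and a minimizer in $W(D(4\eta),u;\theta)$. This is a finite modification of $\theta$, with excess energy at most $(\cF_{\tau_\infty}(E)+C\eta)N^{d-1}$.

Erasing the $N$-large contours of $\sigma$ cannot make the excess energy negative. By \eqref{chernoff}, it follows that $c\Per E_N(\sigma)\le\cF_{\tau_\infty}(E)+C\eta$. By (L), the set $E_N(\sigma)\triangle E$ has measure at most $C\eta+o(1)$ in every bounded set. Lower semicontinuity of the perimeter gives $\cF_{\tau_\infty}\ge c\Per$, and thin cylinders give $\tau_\infty\ge c$.

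Now let $\sigma^*$ minimize $H_N$. By (i) and (ii), every limit point of $E_N(\sigma^*)$ has zero perimeter in $\Omega$, so it is $\emptyset$ or $\Omega$. By (L), after a global flip where necessary, $|E_N(\sigma^*)\cap\Omega|\to0$.

\emph{Step 6: Proof of (iii).} Apply Lemma \ref{approx} in $\Omega$, and choose $\theta$ as in Step 5. Apply Step 3 to $\sigma^1=\sigma^*$ and to the restriction $\sigma^2$ of $\theta$. Since $\theta$ is a ground state, $H_N(\tilde\sigma^2)\ge H_N(\theta)$. So \eqref{glue} gives $\mathcal E_N(\tilde\sigma^1)\le C\eta$, while $\tilde\sigma^1=\theta$ on $D(3\eta)$.

Replace $\tilde\sigma^1$ on $D(4\eta)$ by a minimizer in $W(D(4\eta),u;\theta)$, and multiply the result by $u$. By Lemma \ref{approx} and (L), the configuration $\sigma$ so obtained satisfies
\[
\mathcal E_N(\sigma)\le\cF_{\tau_\infty}(E;\Omega)+C\eta,\qquad|(E_N(\sigma)\triangle E)\cap\Omega|\le C\eta+o(1).
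\]
A diagonal argument and (ii) give (iii). Finally, a $\Gamma$-limit is lower semicontinuous, so $\tau_\infty$ is a norm by the zigzag argument of Section \ref{sec:ldp}.
\end{proof}

\appendix
\section{}\label{sec:app}
We prove Lemma \ref{approx} by the usual blow-up and covering argument. The only probabilistic point is the choice of the centres $y_{i,N}$.

\begin{proof}[Proof of Lemma \ref{approx}]
\emph{Step 1: The cubes.} If $\Omega$ is bounded, we modify $E$ outside $\Omega$ so that $\Per(E;\partial\Omega)=0$. This is possible by the extension theorem in $BV$ and the coarea formula \cite{AFP}. We identify $E$ with its set of points of density one.

For $x\in\partial^*E\cap\Omega$, choose a rational orthogonal matrix $O$ with $\nu=Oe_d$ sufficiently close to $\nu_E(x)$. Let $P=\{y:(y-x)\cdot\nu<0\}$. By De Giorgi's blow-up theorem, Fubini's theorem and the continuity of $\tau$, there are arbitrarily small $\rho\le\eta$ such that $Q'=x+\rho OQ$ satisfies $\Per(E;\partial Q')=0$ and
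\begin{gather*}
|(E\triangle P)\cap Q'|\le\eta^2\rho^d,\qquad\mathcal H^{d-1}((E\triangle P)\cap\partial Q')\le\eta\rho^{d-1},\\
|\Per(E;Q')-\rho^{d-1}|+|\cF_\tau(E;Q')-\tau(\nu)\rho^{d-1}|\le\eta\rho^{d-1}.
\end{gather*}
By Morse's covering theorem \cite{Mo}, finitely many such cubes $Q_i$, with disjoint closures in $\Omega$, cover $\partial^*E\cap\Omega$ up to a set of $\mathcal H^{d-1}$-measure at most $\eta$.

Replace $E$ by the corresponding half-space in each $Q_i$. Then intersect with a large ball, chosen so that $E$ has measure at most $\eta$ outside it and area at most $\eta$ on its boundary. The resulting set $E'$ satisfies (a), and
\begin{equation}\label{cover}
\Per\Big(E';\overline\Omega\setminus\bigcup_iQ_i\Big)+\Big|\sum_i\tau(\nu_i)\rho_i^{d-1}-\cF_\tau(E;\Omega)\Big|\le C\eta.
\end{equation}

\emph{Step 2: The centres.} For each rational $O$, Egorov's theorem gives an event $\mathcal G_O$ of positive probability on which the convergence in \eqref{cellformula} is uniform. Consider the points $y\in\Z^d$ such that the translate of $J$ by $y$ lies in $\mathcal G_O$. By the ergodic theorem, they almost surely have positive asymptotic density in the dilates of every cube with rational vertices. The exceptional null set does not depend on $E$, $\Omega$ or $\eta$. We can thus choose such points $y_{i,N}$, for $O=O_i$, with $y_{i,N}/N\to x_i$. Then
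\begin{equation}\label{moving}
N^{1-d}X\big(D_i(r),u^{\nu_i}(\cdot-y_{i,N})\big)\to\tau(\nu_i)\big((1-r)\rho_i\big)^{d-1}.
\end{equation}

\emph{Step 3: Discretization.} For $\zeta\in[0,1)^d$ let $u^\zeta_x=v_{E'}((x+\zeta)/N)$. We average over $\zeta$ and use the $BV$ estimate for translations. The mean of $\int|u^\zeta_N-v_{E'}|$ is at most $C/N$. For any set $G$, the mean number of edges of $\partial u^\zeta$ with an endpoint in $NG$ is at most $C_dN^{d-1}(\Per(E';\overline G)+o(1))$.

We apply this to $G=\R^d$ and to $G=\Omega\setminus\bigcup_i(x_i+(1-5\eta)\rho_iO_iQ)$. For the latter, $\Per(E';\overline G)\le C\eta$ by \eqref{cover}. By Markov's inequality, some $\zeta=\zeta_N$ satisfies all three bounds up to a factor $4$.

Let $u=u^{\nu_i}(\cdot-y_{i,N})$ on $D_i(\eta/2)$, and $u=u^\zeta$ elsewhere. This changes $u^\zeta$ only within distance $o(N)$ of the flat pieces. It adds at most $(C\eta+o(1))N^{d-1}$ edges to $\partial u$ outside $\B(D(4\eta))$. Hence (b) and (c) hold. Property (d) follows from \eqref{cover}, \eqref{moving} and the additivity of $X$.
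\end{proof}

\end{document}
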